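\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[enumerate]{topsep=2pt,itemsep=1pt,parsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ppart}[1]{\smallskip\noindent\textit{#1}\ }
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\transp}{^{\!\top}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\Haus}{\mathcal{H}^{D-2}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norml}[1]{\Bigl\lVert #1\Bigr\rVert}
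\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dd}{\mathop{}\!d}
\newcommand{\Regge}{\mu_{\mathrm{Regge}}}
\newcommand{\sigw}{\sigma_w}
\newcommand{\Zlim}{Z_\infty}
\newcommand{\Kthree}{K^{(3)}_\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Low-Order Approximation and a Short Proof of the Second-Chaos Transfer Theorem for Regge Curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Nelson's second-chaos transfer theorem for the signed
Regge curvature of $H$ random oriented hyperplanes, including the mean-square
rate $H^{-1/2}$ and its sharpness. Up to a negligible error, the curvature of
each codimension-two intersection is a sum of functions of five hyperplanes, and
orientation parity makes such sums almost orthogonal. This yields an expansion
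into degenerate U-statistics of orders two and three with remainder $O(H^{-1})$,
from which the whole theorem is read off. No Wishart distribution theory,
singular-value estimate or Efron--Stein inequality is needed. The same argument
gives the upper bound and the limit law for non-Gaussian normals with enough
moments, and for the intrinsically weighted curvature under Gaussian normals.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{A curvature sum with globally dependent terms}

A sum over the pairwise intersections of independent hyperplanes is a
U-statistic as long as each term sees only its own pair. What survives of this
structure when every term also depends, weakly, on all the other hyperplanes?

Nelson~\cite{Nelson2026} answered this question for a curvature functional. Take
independent generators $\xi_h=(w_h,b_h)\in\RR^D\times\RR$, $1\le h\le H$, with
hyperplanes and positive sides
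\[
  \Pi_h:=\{x:\ip{w_h}{x}+b_h=0\},\qquad \Pi_h^+:=\{x:\ip{w_h}{x}+b_h>0\}.
\]
The graph of the ramp map $x\mapsto(\max\{\ip{w_h}{x}+b_h,0\})_{h\le H}$ induces
on $\RR^D$ the piecewise-flat metric $I_D+\sum_h\ind\{x\in\Pi_h^+\}w_hw_h\transp$.
Its curvature in the sense of Regge~\cite{Regge1961} is an angle deficit carried
by the \emph{bones} $B_{cc'}:=\Pi_c\cap\Pi_{c'}$. Integrating the deficit over
the part of one bone inside a window $\Omega$ gives a random variable
$Y_{cc'}$, and $\Regge(\Omega):=\sum_{c<c'}Y_{cc'}$. Each $Y_{cc'}$ involves all
$H$ generators. Nevertheless, for normals $w_h\sim\Norm(0,\sigw^2I_D)$ and
symmetric offsets, the transfer theorem~\cite[Theorem~5.4]{Nelson2026} places
$\frac H4\Regge(\Omega)$ within $O(H^{-1/2})$, in $L^2$, of
\begin{equation}\label{eq:U}
  U_H:=\frac1H\sum_{c<c'}K_\Omega(\xi_c,\xi_{c'}),\qquad
  K_\Omega(\xi_c,\xi_{c'}):=\Zlim(w_c,w_{c'})\,\ell_{cc'}.
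\end{equation}
Here $\ell_{cc'}$ is the $(D-2)$-volume of $B_{cc'}\cap\Omega$ and
\[
  \Zlim(w,w'):=-\frac{\ip{w}{w'}\,\norm{w\wedge w'}}{4\sigw^4},\qquad
  \norm{w\wedge w'}^2:=\norm w^2\norm{w'}^2-\ip{w}{w'}^2 .
\]
The theorem also shows that this rate cannot be improved, and identifies the
limit law. Our purpose is to prove all of it by elementary means.

\subsection{Orientation parity and low-order approximation}

Along a bone, the metric divided by $H\sigw^2/2$ is the identity plus a sample
mean of size $H^{-1/2}$, and the rescaled deficit is a smooth function of this
mean. Let $X_{cc'}$ be what is left of $\frac{H^2}4Y_{cc'}$ after removing the
constant and linear Taylor terms. Then $X_{cc'}$ has size $H^{-1}$. There are
$\binom H2$ bones, so the triangle inequality bounds $\sum X_{cc'}$ only by
$O(H)$, whereas we want $O(1)$.

Two facts supply the missing factor. First, expanding to third order shows that
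$X_{cc'}$ lies within $O(H^{-2})$ of a sum of functions of at most five
generators, and errors of this size \emph{can} be added by the triangle
inequality. Second, $X_{cc'}$ changes sign when $\Pi_c$ or $\Pi_{c'}$ is
reversed, so it only has Hoeffding components on index sets containing
$\{c,c'\}$. A set of five indices contains ten pairs. The low-order parts of the
$X_{cc'}$ therefore add like orthogonal vectors, up to a factor $\sqrt{10}$, and
their sum is $O(1)$ as well. The quadratic and cubic Taylor coefficients are
never computed, and no covariance between two bones is estimated.

\subsection{Main results}

Let $\beta_\Omega<\infty$ be the largest $(D-2)$-volume of a flat slice of
$\Omega$. Proposition~\ref{prop:expansion} states that
\begin{equation}\label{eq:intro-expansion}
  \frac H4\Regge(\Omega)=U_H+V_H+O_{L^2}\bigl(\beta_\Omega H^{-1}\bigr),
\end{equation}
where $V_H$ is an explicit degenerate U-statistic of order three and of size
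$H^{-1/2}$. The transfer theorem follows as Theorem~\ref{thm:transfer}, under the
hypotheses of~\cite{Nelson2026} and with all its conclusions. In addition, the
order of magnitude in the sharpness statement is upgraded to an asymptotic
equality.

Only the lower bound uses the Gaussian law in an essential way.
Corollary~\ref{cor:extensions} records two consequences, both left open
in~\cite[Remark~5.6 and Section~8]{Nelson2026}: transfer for non-Gaussian
normals in every dimension (under a moment condition), and transfer for the
curvature measure of Cheeger, M\"uller and Schrader~\cite{CMS1984}. We do not
revisit the planar and spectral computations
of~\cite[Sections~6--7]{Nelson2026}.

\subsection{Relation to the literature}

To our knowledge the only earlier proof is the original one, which occupies
Sections~3--5 and Appendix~A of~\cite{Nelson2026}. It has three separate parts.
The second Hoeffding component is evaluated through a thinned Wishart law, Schur
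complements, the Bartlett decomposition and inverse moments. The higher
components are bounded by an iterated Efron--Stein
inequality~\cite{EfronStein1981}, with replacement differences controlled by the
Davidson--Szarek inequality~\cite{DavidsonSzarek2001}. A further expansion gives
sharpness. Here~\eqref{eq:intro-expansion} takes the place of all three.

Several ideas are taken from~\cite{Nelson2026}, and are proved again below. They
are the integral formula for the deficit (Proposition~3.3 there; see
also~\cite{NelsonCompanion2026}), the sign-flip symmetry and its effect on
Hoeffding components (Lemmas~4.1, 4.2 and~4.7), and the use of parity in a third
generator to separate three bones (Appendix~A). That appendix also expands the
deficit about a scalar metric, in order to evaluate one projection of one bone.
What is new here is that a Taylor expansion, combined with
Lemma~\ref{lem:sum}, controls the entire sum over bones.

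The probabilistic tools are classical. The orthogonal decomposition goes back to
Hoeffding~\cite{Hoeffding1948}, and expanding a smooth function of a sample mean
is the delta method (see~\cite{BhattacharyaGhosh1978}). De Wet and
Randles~\cite{deWetRandles1987} studied the related problem of degenerate
U-statistics whose kernel contains an estimated parameter. The Cauchy--Schwarz
step in Lemma~\ref{lem:sum} is a two-index form of the familiar bound for the
divergence operator on a finite sum of chaoses; for that operator on product
spaces see~\cite{DecreusefondHalconruy2019}. The one limit theorem that we quote,
as does~\cite{Nelson2026}, is the weighted chi-square limit for a degenerate
U-statistic with a fixed kernel~\cite{Gregory1977,RubinVitale1980,Serfling1980}.

\medskip
Section~\ref{sec:model} fixes the model. Section~\ref{sec:local} contains the
deterministic expansion of the deficit, which Section~\ref{sec:bone} applies to
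one random bone. Section~\ref{sec:transfer} sums over bones and proves the
theorem, and Section~\ref{sec:remarks} lists what remains open.

\section{Model and standing assumptions}
\label{sec:model}

\subsection{Angle deficits and the curvature measure}

Fix $D\ge2$ and $H\ge2$. Vectors carry the Euclidean norm, matrices the operator
norm, and $\norm{\cdot}_2$ is the norm of $L^2(\PP)$.

\begin{definition}\label{def:deficit}
Let $G$ be a positive definite $D\times D$ matrix and let $w,w'\in\RR^D$ be
linearly independent. For $(\sigma,\sigma')\in\{\pm1\}^2$ put
$G_{\sigma\sigma'}:=G+\ind\{\sigma=1\}ww\transp+\ind\{\sigma'=1\}w'w'{}\transp$.
The four dihedral angles and their deficit are
\[
  \theta_{\sigma\sigma'}:=\arccos\Biggl(-\frac{\sigma\sigma'\ip{w}{G_{\sigma\sigma'}^{-1}w'}}
  {\sqrt{\ip{w}{G_{\sigma\sigma'}^{-1}w}\ip{w'}{G_{\sigma\sigma'}^{-1}w'}}}\Biggr),
  \qquad
  \varepsilon(G;w,w'):=2\pi-\sum_{\sigma,\sigma'}\theta_{\sigma\sigma'} .
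\]
For a pair $B=\{c,c'\}$ and a point $x\in B_{cc'}$ set
\[
  G_B(x):=I_D+\sum_{h\notin B}\ind\{x\in\Pi_h^+\}\,w_hw_h\transp,\qquad
  \varepsilon_B(x):=\varepsilon\bigl(G_B(x);w_c,w_{c'}\bigr),
\]
except that $\varepsilon_B(x):=0$ if $x$ lies on a third hyperplane or
$w_c\wedge w_{c'}=0$. For a Borel set $\Omega\subseteq\RR^D$ let
\[
  Y_B:=\int_{B_{cc'}\cap\Omega}\varepsilon_B\dd\Haus,\qquad
  \Regge(\Omega):=\sum_BY_B,\qquad
  \ell_{cc'}:=\Haus(B_{cc'}\cap\Omega),
\]
where $\Haus$ is Hausdorff measure (counting measure if $D=2$). Finally,
$\beta_\Omega$ is the supremum of $\Haus(F\cap\Omega)$ over affine
$(D-2)$-flats $F$.
\end{definition}

The angles lie in $(0,\pi)$, so $\abs\varepsilon\le2\pi$. Gram--Schmidt gives an
isometric parametrisation of $B_{cc'}$ by $\RR^{D-2}$ that is measurable in
$(\xi_c,\xi_{c'})$. This justifies the uses of Fubini's theorem and Minkowski's
integral inequality below.

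\subsection{Hoeffding projections and standing assumptions}

\begin{definition}\label{def:standing}
The \emph{standing assumptions} are those of~\cite[Theorem~5.4]{Nelson2026}. The
window satisfies $\beta_\Omega<\infty$. The normals are i.i.d.\
$\Norm(0,\sigw^2I_D)$ with $\sigw>0$. The offsets are i.i.d., symmetric and
independent of the normals, and $\PP(b_1=0)=0$ if $D=2$.
\end{definition}

Call a point $x\in\RR^D$ \emph{regular} if $\PP(x\in\Pi_1)=0$. Apart from the
lower bound in Theorem~\ref{thm:transfer}(ii), the proof of the theorem uses
only the following properties of the generators.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
  \item\label{P1} The $\xi_h$ are i.i.d., and $-\xi_1$ has the same law as $\xi_1$.
  \item\label{P2} $\EE[w_1w_1\transp]=\sigw^2I_D$ and $\EE\norm{w_1}^{32}<\infty$.
  \item\label{P3} Almost surely, $w_1\wedge w_2\ne0$ and $\Haus$-almost every point
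    of $B_{12}$ is regular.
\end{enumerate}
To check~\ref{P3}, note that every $x\ne0$ is regular, since $\ip{w_1}{x}$ has a
density and is independent of $b_1$. The origin is $\Haus$-null if $D\ge3$, and
for $D=2$ it lies on $B_{12}$ only when $b_1=b_2=0$. Throughout, $C$ is a
constant depending only on $D$, $\sigw$ and $\EE\norm{w_1}^{32}$. Under the
standing assumptions it thus depends only on $(D,\sigw)$.

Let $\EE_h$ denote integration over $\xi_h$ alone. These operators are commuting
orthogonal projections of $L^2$. Hence the \emph{Hoeffding projections}
\[
  \pi_A:=\prod_{h\in A}(\mathrm{Id}-\EE_h)\prod_{h\notin A}\EE_h,
  \qquad A\subseteq\{1,\dots,H\},
\]
are mutually orthogonal and sum to the identity. The range $\VV_A$ of $\pi_A$
consists of the square-integrable functions of $(\xi_h)_{h\in A}$ annihilated by
every $\EE_h$ with $h\in A$. Write $P_k:=\sum_{\abs A=k}\pi_A$ and
$\VV_{\le d}:=\bigoplus_{\abs A\le d}\VV_A$. Every square-integrable function of
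at most $d$ generators belongs to $\VV_{\le d}$.

\section{Local bone geometry and Taylor approximation}
\label{sec:local}

This section is deterministic. We fix $G,w,w'$ as in
Definition~\ref{def:deficit} and abbreviate $\varepsilon:=\varepsilon(G;w,w')$.

\begin{lemma}\label{lem:formula}
Let $L:=[w\;\,w']$, $M=(m_{ij}):=L\transp G^{-1}L$ and
$\Delta(s,t):=1+sm_{11}+tm_{22}+st\det M$. Then
\begin{equation}\label{eq:formula}
  \varepsilon=-\frac14\,m_{12}\sqrt{\det M}\int_0^1\!\!\int_0^1\Delta(s,t)^{-3/2}\dd s\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Let $S:=\diag(s,t)$ with $s,t\in[0,1]$, so that $\det(I_2+SM)=\Delta(s,t)\ge1$.
From $(G+LSL\transp)G^{-1}L=L(I_2+SM)$ we get
$L\transp(G+LSL\transp)^{-1}L=(M^{-1}+S)^{-1}$. Write
\[
  M^{-1}=\begin{pmatrix}p&r\\r&q\end{pmatrix},\qquad
  \varphi(s,t):=\arcsin\frac{r}{\sqrt{(p+s)(q+t)}} .
\]
Inverting a positive definite $2\times2$ matrix reverses the sign of its
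correlation coefficient. Therefore
$\theta_{\sigma\sigma'}=\frac\pi2-\sigma\sigma'\varphi(\ind\{\sigma=1\},\ind\{\sigma'=1\})$,
and
\[
  \varepsilon=\varphi(1,1)-\varphi(1,0)-\varphi(0,1)+\varphi(0,0)
  =\int_0^1\!\!\int_0^1\partial_t\partial_s\varphi\dd s\dd t .
\]
With $\delta:=(p+s)(q+t)-r^2$ we find $\partial_s\varphi=-r/(2(p+s)\sqrt\delta)$
and $\partial_t\partial_s\varphi=\frac r4\delta^{-3/2}$. It remains to substitute
$r=-m_{12}/\det M$ and $\delta=\Delta(s,t)/\det M$.
\end{proof}

We measure $G$, $w$ and $w'$ against the scale $g:=H\sigw^2/2$. Put
\begin{equation}\label{eq:v}
  \Upsilon:=\frac Gg-I_D,\quad a:=\frac{\norm w^2}g,\quad a':=\frac{\norm{w'}^2}g,
  \qquad v:=(\Upsilon,a,a'),\quad \abs v:=\norm\Upsilon+a+a' .
\end{equation}
Let $Q$ be a $D\times2$ matrix whose columns are an orthonormal basis of the span
of $w$ and $w'$, and define a linear form on symmetric matrices by
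\begin{equation}\label{eq:Zdot}
  \dot Z_{w,w'}[\Upsilon]:=\frac{\norm{w\wedge w'}}{4\sigw^4}
  \Bigl(\ip{w}{\Upsilon w'}+\tfrac12\ip{w}{w'}\tr(Q\transp\Upsilon Q)\Bigr).
\end{equation}
It does not depend on the choice of $Q$, and $\dot Z_{w,w'}[I_D]=-2\Zlim(w,w')$.

\begin{lemma}\label{lem:taylor}
Let $\Lambda:=1+\norm w^2+\norm{w'}^2$. For $k\in\{1,3\}$ there is a polynomial
$T_k$ in $v$, of degree at most $k$, whose coefficients are measurable functions
of $(w,w')$ bounded by $C\Lambda^2$, such that for every positive definite $G$
\begin{equation}\label{eq:taylor}
  \Bigl|\frac{H^2}4\varepsilon-T_k(v)\Bigr|\le C\bigl(\Lambda^2\abs v^{k+1}+H^2\abs v^8\bigr).
\end{equation}
Moreover, $T_1(\Upsilon,0,0)=\Zlim(w,w')+\dot Z_{w,w'}[\Upsilon]$.
\end{lemma}

\begin{proof}
Let $u:=w/\norm w$, $u':=w'/\norm{w'}$ and $R:=(I_D+\Upsilon)^{-1}$. Then
$M=g^{-1}L\transp RL$ and $\det M=g^{-2}\norm{w\wedge w'}^2\det(Q\transp RQ)$.
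Since $H^2/4=g^2/\sigw^4$, formula~\eqref{eq:formula} becomes
$\frac{H^2}4\varepsilon=\kappa\,\Phi(v)$, where
$\kappa:=-\norm w\norm{w'}\norm{w\wedge w'}/(4\sigw^4)$ and
\begin{gather*}
  \Phi(v):=\ip{u}{Ru'}\sqrt{\det(Q\transp RQ)}\int_0^1\!\!\int_0^1\Delta(s,t)^{-3/2}\dd s\dd t,\\
  \Delta(s,t)=\bigl(1+sa\ip{u}{Ru}\bigr)\bigl(1+ta'\ip{u'}{Ru'}\bigr)-st\,aa'\ip{u}{Ru'}^2 .
\end{gather*}
Regard $(v,u,u',Q)$ as free variables in the compact set
\[
  \abs v\le\tfrac12,\qquad a,a'\ge0,\qquad \norm u=\norm{u'}=1,\qquad Q\transp Q=I_2 .
\]
On this set $R\succeq\frac23I_D$, so $\det(Q\transp RQ)\ge\frac49$, and
$\Delta\ge1$ by Cauchy--Schwarz. Hence $\Phi$ is smooth in a neighbourhood of the
set, and its derivatives of order at most four are bounded on it by a constant
depending only on $D$. Let $T_k$ be $\kappa$ times the Taylor polynomial of $\Phi$
of degree $k$ at $v=0$. As $\abs\kappa\le C\Lambda^2$, Taylor's theorem
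gives~\eqref{eq:taylor} for $\abs v\le\frac12$.

For $\abs v>\frac12$ we bound the two terms separately:
$\frac{H^2}4\abs\varepsilon\le\frac\pi2H^2\le CH^2\abs v^8$ and
$\abs{T_k(v)}\le C\Lambda^2\abs v^{k+1}$. Finally, $\Delta\equiv1$ when $a=a'=0$,
and $R=I_D-\Upsilon+O(\norm\Upsilon^2)$ gives the stated value of $T_1$.
\end{proof}

\section{Antipodal parity and the expansion of a single bone}
\label{sec:bone}

The contribution of one background hyperplane to the normalised metric at $x$ is
described by
\[
  \eta_h(x):=2\sigw^{-2}\ind\{x\in\Pi_h^+\}\,w_hw_h\transp-I_D .
\]
Its first-order effect on the bone $B_{cc'}$ is
\begin{equation}\label{eq:F}
  F_\Omega(\xi_c,\xi_{c'};\xi_h):=\int_{B_{cc'}\cap\Omega}
  \dot Z_{w_c,w_{c'}}[\eta_h(x)]\dd\Haus(x),
\end{equation}
with $F_\Omega:=0$ if $w_c\wedge w_{c'}=0$. The kernels $K_\Omega$ and $F_\Omega$
are symmetric in $(\xi_c,\xi_{c'})$, and by~\ref{P2} their $L^2$ norms are at most
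$C\beta_\Omega$. For a pair $B$, call a function of the generators
\emph{$B$-odd} if, for each $c\in B$, it changes sign when $\xi_c$ alone is
replaced by $-\xi_c$.

\begin{lemma}\label{lem:parity}
Let $B=\{c,c'\}$ and $h\notin B$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $X\in L^2$ is $B$-odd, then $\pi_AX=0$ unless $A\supseteq B$.
  \item The variables $Y_B$, $K_\Omega(\xi_c,\xi_{c'})$ and
    $F_\Omega(\xi_c,\xi_{c'};\xi_h)$ are $B$-odd.
  \item If $x$ is regular and $\chi$ is a square-integrable even function of $\xi_h$, then
    \begin{equation}\label{eq:even}
      \EE[\eta_h(x)\chi]=\EE\bigl[(\sigw^{-2}w_hw_h\transp-I_D)\chi\bigr].
    \end{equation}
    In particular, $\EE\,\eta_h(x)=0$.
  \item $K_\Omega(\xi_c,\xi_{c'})\in\VV_B$ and
    $F_\Omega(\xi_c,\xi_{c'};\xi_h)\in\VV_{B\cup\{h\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{P1}, a $B$-odd variable is annihilated by $\EE_c$ and $\EE_{c'}$, which
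gives~(i). Negating $\xi_c$ moves no hyperplane and changes neither $G_B(x)$ nor
$\eta_h(x)$. It negates $\Zlim$ and $\dot Z$, and in~\eqref{eq:formula} it negates
$m_{12}$ while fixing $\det M$ and $\Delta$. This is~(ii). If $x\notin\Pi_h$, the
average of $\ind\{x\in\Pi_h^+\}$ over the two generators $\pm\xi_h$ is $\frac12$,
which gives~(iii). By~(iii),~\ref{P3} and Fubini's theorem, $\EE_h$ annihilates
$F_\Omega(\xi_c,\xi_{c'};\xi_h)$. Together with~(ii) this gives~(iv).
\end{proof}

\begin{lemma}\label{lem:bone}
For $B=\{c,c'\}$, the $B$-odd variable
\begin{equation}\label{eq:X}
  X_B:=\frac{H^2}4Y_B-K_\Omega(\xi_c,\xi_{c'})-\frac1H\sum_{h\notin B}F_\Omega(\xi_c,\xi_{c'};\xi_h)
\end{equation}
satisfies
\[
  \norm{X_B}_2\le C\beta_\Omega H^{-1},\qquad
  \dist_{L^2}(X_B,\VV_{\le5})\le C\beta_\Omega H^{-2}.
\]
\end{lemma}

\begin{proof}
Condition on $(\xi_c,\xi_{c'})$, writing $\EE'$ for the conditional expectation,
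and fix a regular point $x\in B_{cc'}$. Almost surely no third hyperplane passes
through $x$. We apply Lemma~\ref{lem:taylor} with $G=G_B(x)$ and
$(w,w')=(w_c,w_{c'})$. The components of $v=v(x)$ satisfy
\begin{equation}\label{eq:Ups}
  \Upsilon(x)=\frac1H\sum_{h\notin B}\eta_h(x)+\frac2H(\sigw^{-2}-1)I_D,
  \qquad a+a'\le\frac{C\Lambda}H .
\end{equation}

\ppart{Moments.}
The $\eta_h(x)$ are independent and centred, and
$\norm{\eta_h(x)}\le1+2\sigw^{-2}\norm{w_h}^2$. Expand the sixteenth power of an
entry of $\sum_h\eta_h(x)$. A term has mean zero if some index occurs in it exactly
once. At most $CH^8$ terms remain, each with mean at most $C$ by H\"older's
inequality and~\ref{P2}. Hence
$(\EE'\abs{v(x)}^{16})^{1/16}\le C\Lambda H^{-1/2}$, uniformly in $x$. For
$k\in\{1,3\}$, the right side of~\eqref{eq:taylor} therefore has conditional $L^2$
norm at most $C\Lambda^8H^{-(k+1)/2}$. By~\ref{P3} we may integrate over
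$x\in B_{cc'}\cap\Omega$, a set of measure at most $\beta_\Omega$. Minkowski's
integral inequality and $\EE\Lambda^{16}\le C$ give
\begin{equation}\label{eq:integrated}
  \Norml{\frac{H^2}4Y_B-S_k}_2\le C\beta_\Omega H^{-(k+1)/2},\qquad
  S_k:=\int_{B_{cc'}\cap\Omega}T_k(v(x))\dd\Haus(x).
\end{equation}

\ppart{The case $k=1$.}
By~\eqref{eq:Ups} and the last assertion of Lemma~\ref{lem:taylor}, $S_1$ differs
from the quantity subtracted in~\eqref{eq:X} by at most
$C\beta_\Omega\Lambda^3/H$. This proves the first bound.

\ppart{The case $k=3$.}
Insert~\eqref{eq:Ups} into the cubic polynomial $T_3$ and multiply out. Each term
involves $\xi_c$, $\xi_{c'}$ and at most three of the $\eta_h(x)$. Since the domain
of integration depends only on $(\xi_c,\xi_{c'})$, its integral is a function of at
most five generators. This function is dominated by a polynomial of degree ten in
the $\norm{w_h}$, so it is square-integrable. Thus $S_3\in\VV_{\le5}$. The quantity
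subtracted in~\eqref{eq:X} also lies in $\VV_{\le5}$, and the second bound follows
from~\eqref{eq:integrated}.
\end{proof}

\section{The transfer theorem}
\label{sec:transfer}

\subsection{Summation over bones}

\begin{lemma}\label{lem:sum}
For each pair $B\subseteq\{1,\dots,H\}$ let $X_B\in L^2$ be any $B$-odd variable.
Then, for every $d\ge2$,
\[
  \Norml{\sum_BX_B}_2\le\Bigl(\binom d2\sum_B\norm{X_B}_2^2\Bigr)^{1/2}
  +\sum_B\dist_{L^2}(X_B,\VV_{\le d}).
\]
\end{lemma}

\begin{proof}
Let $X_B^\circ$ be the orthogonal projection of $X_B$ onto $\VV_{\le d}$. The
triangle inequality bounds $\norm{\sum_B(X_B-X_B^\circ)}_2$ by the last sum. A set
$A$ with $\abs A\le d$ contains at most $\binom d2$ pairs. So, by
Lemma~\ref{lem:parity}(i) and Cauchy--Schwarz,
\[
  \Norml{\sum_BX_B^\circ}_2^2=\sum_{\abs A\le d}\Norml{\sum_{B\subseteq A}\pi_AX_B}_2^2
  \le\binom d2\sum_B\sum_A\norm{\pi_AX_B}_2^2=\binom d2\sum_B\norm{X_B}_2^2 .\qedhere
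\]
\end{proof}

Collect the three bones of a triple into the symmetric kernel
\[
  \Kthree(\xi_1,\xi_2,\xi_3):=F_\Omega(\xi_1,\xi_2;\xi_3)+F_\Omega(\xi_1,\xi_3;\xi_2)+F_\Omega(\xi_2,\xi_3;\xi_1),
\]
and set $V_H:=H^{-2}\sum_{i<j<k}\Kthree(\xi_i,\xi_j,\xi_k)$.

\begin{proposition}\label{prop:expansion}
Under~\ref{P1}--\ref{P3}, with $\beta_\Omega<\infty$, we have $U_H=P_2U_H$,
$V_H=P_3V_H$ and
\begin{equation}\label{eq:expansion}
  \Norml{\frac H4\Regge(\Omega)-U_H-V_H}_2\le C\beta_\Omega H^{-1},
  \qquad
  \norm{V_H}_2^2=\frac1{H^4}\binom H3\norm{\Kthree}_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:parity}(iv) gives the first two identities and the formula for
$\norm{V_H}_2^2$. By~\eqref{eq:X},
$\frac H4\Regge(\Omega)-U_H-V_H=\frac1H\sum_BX_B$. Lemma~\ref{lem:bone} and
Lemma~\ref{lem:sum} with $d=5$ give
\[
  \Norml{\sum_BX_B}_2\le\sqrt{10\tbinom H2}\;C\beta_\Omega H^{-1}+\tbinom H2C\beta_\Omega H^{-2}
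  \le C\beta_\Omega .\qedhere
\]
\end{proof}

\subsection{Rate, sharpness and limit law}

We quote the following classical result; see~\cite{Gregory1977,RubinVitale1980}
or~\cite[Section~5.5.2]{Serfling1980}. Let $\xi_1,\xi_2,\dots$ be i.i.d., and let
$K$ be a symmetric square-integrable kernel with $\EE[K(\xi_1,\xi_2)\mid\xi_1]=0$
almost surely. Let $(\mu_k)$ be the non-zero eigenvalues, repeated according to
multiplicity, of the operator $(T_Kf)(\xi):=\EE[K(\xi,\xi_1)f(\xi_1)]$ on $L^2$ of
the law of $\xi_1$. Then, with i.i.d.\ standard normal $\gamma_k$,
\begin{equation}\label{eq:classical}
  \frac1H\sum_{c<c'}K(\xi_c,\xi_{c'})\xrightarrow[H\to\infty]{d}\frac12\sum_k\mu_k(\gamma_k^2-1).
\end{equation}

\begin{theorem}[Second-chaos transfer]\label{thm:transfer}
Under the standing assumptions the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item The variables $\mathcal D_2:=\frac H4P_2\Regge(\Omega)-U_H$ and
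    $\mathcal D_{\ge3}:=\frac H4\sum_{k\ge3}P_k\Regge(\Omega)$ lie in
    $\bigoplus_{\abs A=2}\VV_A$ and $\bigoplus_{\abs A\ge3}\VV_A$ respectively. They
    are orthogonal, and
    \[
      \frac H4\Regge(\Omega)-U_H=\mathcal D_2+\mathcal D_{\ge3},\qquad
      \Norml{\frac H4\Regge(\Omega)-U_H}_2^2=\norm{\mathcal D_2}_2^2+\norm{\mathcal D_{\ge3}}_2^2 .
    \]
  \item There is a constant $C_{D,\sigw}$ such that for all $H\ge2$
    \begin{equation}\label{eq:rate}
      \biggl|\Norml{\frac H4\Regge(\Omega)}_2-\norm{U_H}_2\biggr|
      \le\Norml{\frac H4\Regge(\Omega)-U_H}_2\le C_{D,\sigw}\,\beta_\Omega H^{-1/2}.
    \end{equation}
    If $\PP(\ell_{12}>0)>0$, this rate is sharp and
    $\norm{\frac H4P_3\Regge(\Omega)}_2=\Theta(H^{-1/2})$. More precisely,
    \begin{equation}\label{eq:sharp}
      \lim_{H\to\infty}H\Norml{\frac H4\Regge(\Omega)-U_H}_2^2
      =\lim_{H\to\infty}H\Norml{\frac H4P_3\Regge(\Omega)}_2^2
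      =\frac{\norm{\Kthree}_2^2}6\ge\frac{4\norm{K_\Omega}_2^2}{3D}>0 .
    \end{equation}
  \item The kernel $K_\Omega$ is symmetric, square-integrable and completely
    degenerate. If $(\mu_{k,\Omega})$ are the non-zero eigenvalues of
    $T_{K_\Omega}$, with multiplicity, then
    \[
      \frac H4\Regge(\Omega)\xrightarrow[H\to\infty]{d}\frac12\sum_k\mu_{k,\Omega}(\gamma_k^2-1).
    \]
\end{enumerate}
\end{theorem}

\begin{proof}
\ppart{(i)}
Lemma~\ref{lem:parity}(i)--(ii) gives $P_0\Regge(\Omega)=P_1\Regge(\Omega)=0$. Since
$U_H=P_2U_H$, the claims follow from the orthogonality of the $P_k$.

\ppart{(ii)}
The bound~\eqref{eq:rate} follows from~\eqref{eq:expansion} and
$\norm{\Kthree}_2\le C\beta_\Omega$. Applying the contraction $P_3$
in~\eqref{eq:expansion} shows that $\frac H4P_3\Regge(\Omega)$, like
$\frac H4\Regge(\Omega)-U_H$, is within $C\beta_\Omega/H$ of $V_H$. This gives both
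limits in~\eqref{eq:sharp}.

To bound $\norm{\Kthree}_2$ from below, we test it against
$K_\Omega(\xi_1,\xi_2)\chi$, where $\chi:=\sigw^{-2}\norm{w_3}^2-D$. This test
function is even in $\xi_3$. It is therefore orthogonal to
$F_\Omega(\xi_1,\xi_3;\xi_2)$ and $F_\Omega(\xi_2,\xi_3;\xi_1)$, which are odd in
$\xi_3$. By rotation invariance the right side of~\eqref{eq:even}, with $h=3$, is a
scalar matrix, and its trace is $\EE\chi^2=2D$. So $\EE[\eta_3(x)\chi]=2I_D$ at
every regular $x$, and
\[
  \EE_3\bigl[F_\Omega(\xi_1,\xi_2;\xi_3)\chi\bigr]
  =2\ell_{12}\,\dot Z_{w_1,w_2}[I_D]=-4K_\Omega(\xi_1,\xi_2).
\]
Cauchy--Schwarz now gives
\[
  4\norm{K_\Omega}_2^2
  =\bigl|\EE\bigl[\Kthree(\xi_1,\xi_2,\xi_3)K_\Omega(\xi_1,\xi_2)\chi\bigr]\bigr|
  \le\sqrt{2D}\,\norm{\Kthree}_2\norm{K_\Omega}_2 .
\]
Since $\Zlim(w_1,w_2)\ne0$ almost surely, $\PP(\ell_{12}>0)>0$ implies
$\norm{K_\Omega}_2>0$. Dividing by it proves the inequalities in~\eqref{eq:sharp}.

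\ppart{(iii)}
The kernel is symmetric by definition and lies in $\VV_{\{1,2\}}$ by
Lemma~\ref{lem:parity}(iv). Now combine~\eqref{eq:classical},~\eqref{eq:rate} and
Slutsky's theorem.
\end{proof}

\subsection{Non-Gaussian normals and the intrinsic weight}

The measure of Cheeger, M\"uller and Schrader uses the induced volume on each
bone. If the columns of $N_B$ are an orthonormal basis of
$\{w_c,w_{c'}\}^\perp$, it is
\[
  \mu_{\mathrm{CMS}}(\Omega):=\sum_{B=\{c,c'\}}\int_{B_{cc'}\cap\Omega}
  \varepsilon_B(x)\sqrt{\det\bigl(N_B\transp G_B(x)N_B\bigr)}\dd\Haus(x).
\]

\begin{corollary}\label{cor:extensions}
Let $\beta_\Omega<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item Parts~\textup{(i)} and~\textup{(iii)} of Theorem~\ref{thm:transfer} and the
    bound~\eqref{eq:rate} hold for any generators satisfying~\ref{P1}--\ref{P3},
    with a constant that also depends on $\EE\norm{w_1}^{32}$.
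  \item Under the standing assumptions,~\eqref{eq:rate} and the limit law hold with
    $\Regge(\Omega)$ replaced by $(H\sigw^2/2)^{-(D-2)/2}\mu_{\mathrm{CMS}}(\Omega)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The proofs of the statements listed in~(i) used only~\ref{P1}--\ref{P3}. In~(ii)
the deficit is multiplied by
$\omega:=\det(N_B\transp(I_D+\Upsilon)N_B)^{1/2}$. This factor is unchanged when
$\xi_c$ or $\xi_{c'}$ is negated, and is dominated by a polynomial in the
$\norm{w_h}$. It equals $1$ at $\Upsilon=0$, is smooth in $(\Upsilon,N_B)$ for
$\norm\Upsilon\le\frac12$, and is at most $C\abs v^D$ for $\abs v>\frac12$. So the
proof of Lemma~\ref{lem:taylor} applies to $\Phi\omega$, with $\abs v^{8+D}$ in
place of $\abs v^8$ and with
$\dot Z[\Upsilon]+\frac12\Zlim\tr(N_B\transp\Upsilon N_B)$ in place of
$\dot Z[\Upsilon]$. The new linear form is again odd in $w$ and in $w'$, so
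Lemma~\ref{lem:parity} persists. In Lemma~\ref{lem:bone} we use moments of order
$16+2D$ instead of $16$, which are finite for Gaussian normals.
Proposition~\ref{prop:expansion} follows as before, with the same $U_H$ and a
modified kernel $\Kthree$ of norm at most $C\beta_\Omega$. This
gives~\eqref{eq:rate}, and hence the limit law.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec:remarks}

The geometry enters the upper bound in two ways only. The contribution of a bone
is odd in its own two generators, and it depends on the others through a smooth
function of a sample mean. The discontinuity of that mean along the bone is
harmless, because we expand at a fixed point and integrate afterwards.

Two questions are left open by this approach. The exponent $32$ in~\ref{P2} comes
from the crude treatment of the region $\abs v>\frac12$, and we have not tried to
lower it. In the plane, four moments suffice for transfer in
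probability~\cite[Section~6]{Nelson2026}, and it would be natural to ask for the
same when $D\ge3$. Also, the dimension is fixed throughout. If $D$ grows in
proportion to $H$, then $\Upsilon$ is no longer small, and an expansion about a
scalar metric is not available.

\section*{Declaration of generative AI use}
The arguments and text of this note were produced by a large language model.

\end{document}
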